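\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clean}{clean}
\DeclareMathOperator{\seq}{list}

\title{Finding an Approximate Competitive Equilibrium\\ for Chores with Arbitrary Incomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Competitive equilibrium (CE)} divides chores among agents whose incomes represent their shares of the responsibility. For convex and 1-homogeneous disutilities, Boodaghians, Chaudhury and Mehta gave an FPTAS under two hypotheses: marginal disutilities are bounded from above and from below, and incomes are equal or within a polynomial factor of each other. We determine what can be achieved with neither hypothesis.

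Let $\kappa$ be the ratio of the total income to the smallest income. We find an $\eps$-approximate CE with $\min\{\kappa,2^{O(1/\eps)}\}\cdot\poly(n,m,1/\eps)$ value queries, for $n$ agents and $m$ chores. This is an FPTAS for equal incomes whose query count involves no continuity parameter, and an efficient PTAS for arbitrary incomes. Both terms of the minimum are necessary: we prove lower bounds of $2^{\Omega(1/\eps)}$ and $\kappa^{1-\delta}$ queries, for every $\delta>0$. So there is no black-box FPTAS for arbitrary incomes.

For linear and CES disutilities, and more generally when chores are substitutes, we do obtain an FPTAS for arbitrary incomes. In the linear case it gives every agent an exactly optimal bundle.
\end{abstract}

\section{Introduction}
Suppose that $m$ divisible chores must be shared among $n$ agents. In a \emph{competitive equilibrium (CE)}, each chore carries a payment, each agent earns a prescribed income in the way she dislikes least, and every chore gets done. The resulting allocation is Pareto optimal, and it is envy-free when incomes are equal \cite{BMSY}. Unequal incomes model unequal obligations, as when individuals, teams and whole departments share one workload.

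The equilibria of a chores market can form a disconnected set \cite{BMSY}, and finding one exactly is CLS-complete even for linear disutilities \cite{KMN,LMTYZ}. Approximation is therefore the natural goal. Boodaghians, Chaudhury and Mehta \cite{BCM} find an $\eps$-approximate CE with equal incomes (CEEI) for convex, 1-homogeneous disutilities in time $\poly(n,m,1/\eps,\log L)$. Their algorithm queries values and partial derivatives, and requires all marginal disutilities to lie between $1/L$ and $L$. It extends to unequal incomes at a cost proportional to the ratio of the largest income to the smallest. That ratio can be exponential in the input size. To our knowledge, no polynomial-time approximation scheme for arbitrary incomes was known, even for linear disutilities.

The statement one would like is an FPTAS for all convex 1-homogeneous disutilities and all incomes. We show that the regularity hypothesis can be removed at no cost in the form of the guarantee. The hypothesis on incomes can also be removed, at the cost of a factor $2^{O(1/\eps)}$, and we prove that this cost is unavoidable in the black-box model. It disappears for linear and CES disutilities.

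\subsection{Model and Our Results}
Agent $i\in[n]$ has a convex, non-decreasing, 1-homogeneous disutility $D_i:\R^m_{\ge0}\to\R_{\ge0}$ and an income $B_i>0$. We normalize $\sum_iB_i=1$ and put $\kappa=1/\min_iB_i$, so $\kappa=n$ for equal incomes. We assume $d_{ij}:=D_i(e_j)>0$; a chore with $d_{ij}=0$ can be given to $i$ at price zero and removed. A \emph{value query} returns $D_i(x)$ to a requested number of significant bits. Each chore has unit supply, and $X_j=\sum_ix_{ij}$ denotes the amount of chore $j$ done in allocation $x$. We use the approximation notion of \cite{BCM}.

\begin{definition}\label{def:ce}
An allocation $x\ge0$ and non-zero prices $p\ge0$ form an \emph{$\eps$-CE} if
\begin{enumerate}
\item[(1)] $(1-\eps)\ip{p,x_i}/B_i\le\ip{p,x_{i'}}/B_{i'}$ for all agents $i,i'$;
\item[(2)] $(1-\eps)D_i(x_i)\le D_i(y)$ for every agent $i$ and every $y\ge0$ with $\ip{p,y}\ge\ip{p,x_i}$;
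\item[(3)] $|X_j-1|\le\eps$ for every chore $j$.
\end{enumerate}
\end{definition}

Our main result applies to every market in this model.

\begin{theorem}\label{thm:main}
An $\eps$-CE that satisfies condition (3) exactly can be found deterministically with
\[
\min\{\kappa,\,2^{O(1/\eps)}\}\cdot\poly(n,m,1/\eps)
\]
value queries. The running time is this bound times a polynomial in the bit-size of the incomes and in $\max_{i,j}|\log d_{ij}|$.
\end{theorem}

In particular, an $\eps$-CEEI takes $\poly(n,m,1/\eps)$ value queries, with no derivative oracle and no dependence on $L$. For arbitrary incomes, $2^{O(1/\eps)}\poly(n,m)$ queries suffice. The next theorem shows that both terms of the minimum are right.

\begin{theorem}\label{thm:lower}
For every $\delta>0$ there is $c>0$ such that, for all large $Q$, there is a family of markets with $n,m=O(\log^2Q)$ and $\kappa\le Q$ on which every randomized algorithm that finds a $(c/\log Q)$-CE with probability at least $1/2$ needs $Q^{1-\delta}$ queries. This holds even if queries return exact values and right partial derivatives, and all marginal disutilities lie in $[1/L,L]$ with $L=\poly(Q)$.
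\end{theorem}

Thus $2^{\Omega(1/\eps)}$ queries are needed on markets with $n,m=O(1/\eps^2)$, and no bound of the form $\kappa^{1-\delta}\poly(n,m,1/\eps,\log L)$ is possible.

The standard classes of disutilities escape this bound. Let
\[
h_i(p)=\max\{\ip{p,x}:x\ge0,\ D_i(x)\le1\}
\]
be the best payment that agent $i$ can get per unit of disutility. We say that chores are \emph{substitutes} for $i$ if $\log h_i$ is submodular on $\R^m_{>0}$. For smooth demand, this means that paying more for one chore never makes her do more of another. The class contains all CES disutilities $(\sum_j(d_{ij}x_j)^{r_i})^{1/r_i}$ with $1\le r_i\le\infty$, including the linear ones. Let $\Lambda=\max_{i,j,j'}d_{ij}/d_{ij'}$.

\begin{theorem}\label{thm:subs}
If chores are substitutes for all agents, then an $\eps$-CE that satisfies (3) exactly can be found with $\poly(n,m,1/\eps,\log\kappa,\log\Lambda)$ value queries, in time polynomial in $1/\eps$ and the input size. For linear disutilities with rational coefficients, condition (2) can be satisfied exactly as well.
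\end{theorem}

We note two limits of these results. The constants in the exponents of Theorems~\ref{thm:main} and~\ref{thm:lower} do not match. Also, under its hypotheses the algorithm of \cite{BCM} makes the error in condition (2) exponentially small, whereas Theorem~\ref{thm:main} only makes it $\eps$.

\subsection{Overview of the Algorithms and Analysis}
Both algorithms decrease the potential
\[
\Psi(p)=\sum_iB_i\log h_i(p)-\log\sum_jp_j ,
\]
a scale-invariant form of the dual Eisenberg--Gale objective for chores \cite{CKMN24,CKMN25,TZ}.

\paragraph{Primary difficulty.}
Correcting a relative error $\eps$ for agent $i$ improves $\Psi$ by only about $\eps^2B_i$, which is why earlier analyses pay for $\kappa$. Small agents cannot simply be inserted afterwards. If incomes form a geometric sequence, a change at one scale may upset the next larger scale, and so on up to the top.

\paragraph{General disutilities.}
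We keep every price either zero or at least a threshold $\tau=2^{-O(1/\eps)}/m$, and ask whether nearly optimal bundles can clear the market. If they cannot, duality gives a direction $q$ in which to move the prices. Each agent and each chore has a characteristic step length, and spoils a step along $q$ only when the step is close to that length. Averaging over $O(1/\eps)$ dyadic step lengths shows that one of them makes progress, however many scales the incomes occupy.

\paragraph{The lower bound.}
We build a market with $\Theta(1/\eps)$ scales that behaves like a counter. Before one scale can advance, the next smaller scale must discover a fresh sequence of hidden vectors. Every $\eps$-CE reveals the last vector of the whole count.

\paragraph{Substitutes.}
Here monotone price adjustment corrects all scales in a number of steps logarithmic in $\kappa$. It may run away, because the total price can drift from the total income. But a drift of order $\eps$ improves $\Psi$ by order $\eps^2$, independently of $\kappa$, so few restarts are needed.

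\subsection{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} collects basic facts. Sections~\ref{sec:general}, \ref{sec:lower} and~\ref{sec:subs} prove Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:subs} respectively, and can be read independently.

\section{Related Work}\label{sec:related}
Bogomolnaia et al.~\cite{BMSY} characterized chores equilibria as critical points of the product of disutilities. The first FPTAS is that of \cite{BCM}. For linear disutilities it was followed by a combinatorial algorithm for equal incomes \cite{CGMM}, a greedy Frank--Wolfe method whose iteration bound is inversely proportional to the smallest income \cite{CKMN24}, and a difference-of-convex method \cite{CJS}. The price potential was introduced in \cite{CKMN24} and extended to convex 1-homogeneous disutilities in \cite{CKMN25,TZ}. T\^atonnement converges for this class, with instance-dependent rates known for CES disutilities \cite{CKMN25,CKMN26}.

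The hardness results of \cite{KMN,LMTYZ} concern exact or exponentially accurate equilibria. They encode an optimization problem in the price potential, as we also do. Our hard function uses the idea of a chain of hidden random directions from Carmon et al.~\cite{CDHS}, and that of a long hidden path from \cite{HY,Rub}. Cascades across scales of weights also appear in the hardness of approximate equilibria in congestion games \cite{SV}. Monotone adjustment under substitutes is classical \cite{KC,Top}.

\section{Preliminaries}\label{sec:prelim}
We write $|q|$ for the $\ell_1$ norm and $q=q^+-q^-$ for the decomposition into positive and negative parts. Logarithms are natural. We assume $\eps\le1/100$; our algorithms return $O(\eps)$-CE, which suffices after rescaling $\eps$.

Convex 1-homogeneous functions are subadditive. With monotonicity, this gives
\begin{equation}\label{eq:sandwich}
\max_jd_{ij}x_j\le D_i(x)\le\sum_jd_{ij}x_j,\qquad
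\max_j\frac{p_j}{d_{ij}}\le h_i(p)\le\sum_j\frac{p_j}{d_{ij}}.
\end{equation}
The function $h_i$ is convex, non-decreasing and 1-homogeneous, and $\max\{\ip{q,x}:x\ge0,\,D_i(x)\le1\}=h_i(q^+)$ for every $q\in\R^m$. We always have $\ip{p,x_i}\le h_i(p)D_i(x_i)$, and condition (2) is equivalent to
\begin{equation}\label{eq:opt}
(1-\eps)\,h_i(p)D_i(x_i)\le\ip{p,x_i}.
\end{equation}
Given $p$, let $u_i=B_i/h_i(p)$ be the least disutility with which agent $i$ can earn $B_i$.

\begin{claim}\label{cl:rescale}
Suppose $D_i(x_i)\le(1+O(\eps))u_i$ and $\ip{p,x_i}\ge(1-O(\eps))B_i$ for all $i$. Suppose every chore has $X_j\ge1-O(\eps)$, and either $X_j\le1+O(\eps)$ or $p_jX_j\le\eps/(m\kappa)$. Then $x'_{ij}=x_{ij}/X_j$ is an $O(\eps)$-CE at prices $p$ that satisfies (3) exactly.
\end{claim}
\begin{proof}
We have $x'\le(1+O(\eps))x$, so $h_i(p)D_i(x'_i)\le(1+O(\eps))B_i$. Chores of the second kind contribute at most $\eps/\kappa\le\eps B_i$ to the earnings of $i$, so $\ip{p,x'_i}\ge(1-O(\eps))B_i$. Hence both quantities equal $(1\pm O(\eps))B_i$, which gives (1) and \eqref{eq:opt}.
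\end{proof}

All subproblems are solved by the ellipsoid method, in the following form.

\begin{fact}[{\cite[Section 4.3]{GLS}}]\label{fact:gls}
Let $\mathcal K\subset\R^N$ be a compact convex set with a weak membership oracle, which contains the ball of radius $r\le1$ and lies in the ball of radius $R\ge1$ around a given point. Let $g:\mathcal K\to\R$ be convex, $R$-Lipschitz and computable to any accuracy. For $0<\zeta<1$, a point $y\in\mathcal K$ with $g(y)\le\min_{\mathcal K}g+\zeta$ can be found in polynomial time with $\poly(N,\log(R/(r\zeta)))$ oracle calls.
\end{fact}

In the coordinates $y_j=d_{ij}x_j$, the set $\{x\ge0:D_i(x)\le1\}$ lies between the unit simplex and the unit cube, by \eqref{eq:sandwich}. So $h_i(p)$ can be computed to relative error $\zeta$ with $\poly(m,\log(1/\zeta))$ value queries, whatever the numbers $d_{ij}$ are.

\section{1-Homogeneous Disutilities: Computing \texorpdfstring{$\eps$}{e}-CE for Arbitrary Incomes}\label{sec:general}
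Throughout this section,
\[
K=\lceil2/\eps\rceil,\qquad Q=\min\{\kappa,2^K\},\qquad \tau=\frac{\eps^2}{8mQ}.
\]
A price vector is \emph{clean} if $|p|=1$ and every non-zero price is at least $\tau$. We call the chores in $\supp(p)$ \emph{priced}.

\subsection{Failure to Clear the Market Gives a Large Descent Step}
Fix a clean $p$. For $0<\alpha<1$, define the nearly optimal bundles of agent $i$ and the gap of a direction $q$ by
\[
Z_i(\alpha)=\{x\ge0:D_i(x)\le u_i,\ \ip{p,x}\ge(1-\alpha)B_i\},\qquad
\Gamma_\alpha(q)=\sum_jq_j-\sum_i\max_{x\in Z_i(\alpha)}\ip{q,x}.
\]
The function $\Gamma_\alpha$ is concave. Let
\[
r_i(\lambda)=\max_{x\ge0,\ D_i(x)\le u_i}\big\{\ip{q,x}-\lambda(B_i-\ip{p,x})\big\}=u_i\,h_i((\lambda p+q)^+)-\lambda B_i .
\]
It is non-increasing in $\lambda$, because $\ip{p,x}\le B_i$ whenever $D_i(x)\le u_i$. An exactly optimal bundle satisfies the earning constraint of $Z_i(\alpha)$ strictly. So Lagrange duality gives multipliers $\lambda_i\ge0$ with
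\begin{equation}\label{eq:dual}
\max_{x\in Z_i(\alpha)}\ip{q,x}=r_i+\alpha\omega_i,\qquad\text{where } r_i:=r_i(\lambda_i),\quad \omega_i:=\lambda_iB_i .
\end{equation}
The multipliers are used only in the analysis. Write $p(t)=(p+tq)^+$, and let
\[
I(t)=\{i:t\lambda_i>1\},\qquad J(t)=\{j:tq_j^->p_j\}.
\]

\begin{lemma}\label{lem:step}
If $|q|\le1$ and $0<t\le1/2$, then
\[
\frac{\Psi(p(t))-\Psi(p)}t\le\sum_{i\notin I(t)}r_i+\sum_{i\in I(t)}\frac{r_i+\omega_i\log(t\lambda_i)}{t\lambda_i}-\sum_jq_j-\sum_{j\in J(t)}\Big(q_j^--\frac{p_j}t\Big)+t .
\]
\end{lemma}
\begin{proof}
We have $h_i(p(t))/h_i(p)=1+t\,r_i(1/t)/B_i$. If $t\lambda_i\le1$, then
\[
B_i\log\frac{h_i(p(t))}{h_i(p)}\le t\,r_i(1/t)\le t\,r_i .
\]
If $t\lambda_i>1$, then $p+tq\le t(\lambda_ip+q)$. Hence $h_i(p(t))/h_i(p)\le t\lambda_i(1+r_i/\omega_i)$, and
\[
B_i\log\frac{h_i(p(t))}{h_i(p)}\le B_i\log(t\lambda_i)+\frac{r_i}{\lambda_i}.
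\]
Finally, $|p(t)|=1+s$ with $s=t\sum_jq_j+\sum_{j\in J(t)}(tq_j^--p_j)$. Since $|s|\le t\le1/2$, we have $-\log(1+s)\le-s+t^2$. Add these bounds and divide by $t$.
\end{proof}

The first use of the lemma is to lower the prices of chores that are in excess demand.

\begin{lemma}\label{lem:down}
Let $q\le0$ be supported on priced chores, with $|q|\le1$ and $\Gamma_\eps(q)\ge\eps$. Then $\Psi(p(\eps\tau/2))\le\Psi(p)-\eps^2\tau/4$.
\end{lemma}
\begin{proof}
Use \eqref{eq:dual} with $\alpha=\eps$. Its left side is at most $0$. Since $q\ge-p/\tau$, an exactly optimal bundle shows that $r_i\ge-B_i/\tau$. Hence $\lambda_i\le1/(\eps\tau)$. For $t=\eps\tau/2$ the sets $I(t)$ and $J(t)$ are empty, and the bound of Lemma~\ref{lem:step} is at most $-\Gamma_\eps(q)+t\le-\eps/2$.
\end{proof}

The next lemma is the heart of the proof. Let $\mathcal T=\{\eps/Q\}\cup\{\eps2^{-k}:k=0,1,\dots,\ 2^k\le Q\}$.

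\begin{lemma}\label{lem:scales}
Suppose there are bundles $x_i\in Z_i(\eps)$ with $X_j\le1+2\eps$ for all priced $j$. If $|q|\le1$ and $\Gamma_{5\eps}(q)\ge5\eps$, then $\Psi(p(t))\le\Psi(p)-\eps^2/Q$ for some $t\in\mathcal T$.
\end{lemma}
\begin{proof}
Replacing a negative $q_j$ by zero on an unpriced chore changes neither $p(t)$ nor the maxima in $\Gamma_{5\eps}$. It only increases the gap. So assume that $q^-$ is supported on priced chores. Use \eqref{eq:dual} with $\alpha=5\eps$, and put $\Omega=\sum_i\omega_i$. Then
\begin{equation}\label{eq:gap}
\sum_ir_i-\sum_jq_j\le-5\eps-5\eps\Omega .
\end{equation}
Substituting $x_i$ in the definition of $r_i$ gives
\begin{equation}\label{eq:rlow}
r_i\ge-\ip{q^-,x_i}-\eps\omega_i .
\end{equation}
Thus $\sum_ir_i\ge-(1+2\eps)|q^-|-\eps\Omega$, and \eqref{eq:gap} yields $4\eps\Omega\le1$. Every $t\in\mathcal T$ is at least $\eps/Q$, so it suffices to find one for which the bound of Lemma~\ref{lem:step} is at most $-\eps$.

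If $Q=\kappa$, take $t=\eps/\kappa$. Then $t\lambda_i\le\eps\omega_i\le1$ for all $i$. So $I(t)$ is empty, and the bound is at most $-5\eps+t\le-\eps$.

Now let $Q=2^K$ and $t\le\eps$. For $i\in I(t)$, inequality \eqref{eq:rlow} gives
\[
\frac{r_i}{t\lambda_i}\le r_i+\max\{-r_i,0\}\le r_i+\ip{q^-,x_i}+\eps\omega_i .
\]
Outside $J(t)$ we have $q_j^-\le p_j/t$, and $\ip{p,x_i}/t\le B_i/t=\omega_i/(t\lambda_i)$. On $J(t)$ we have $X_j\le1+2\eps$. Therefore
\[
\sum_{i\in I(t)}\ip{q^-,x_i}\le\sum_{i\in I(t)}\frac{\omega_i}{t\lambda_i}+(1+2\eps)\sum_{j\in J(t)}q_j^- .
\]
Insert these two estimates and \eqref{eq:gap} in Lemma~\ref{lem:step}. The sum $\sum_{j\in J(t)}q_j^-$ cancels up to $2\eps$, and we obtain
\[
\frac{\Psi(p(t))-\Psi(p)}t\le-2\eps-4\eps\Omega+E(t),\qquad
E(t):=\sum_{i\in I(t)}\omega_i\frac{1+\log(t\lambda_i)}{t\lambda_i}+\sum_{j\in J(t)}\frac{p_j}t .
\]
Sum $E(t)$ over the $K$ values $t=\eps2^{-k}$, $0\le k<K$. The function $(1+\log s)/s$ decreases for $s\ge1$, so agent $i$ contributes at most $\omega_i\sum_{l\ge0}(1+l\log2)2^{-l}\le4\omega_i$. Chore $j$ contributes a geometric series whose largest term is below $q_j^-$, hence at most $2q_j^-$. So one of these values has $E(t)\le(4\Omega+2)/K\le2\eps\Omega+\eps$, as required.
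\end{proof}

\subsection{Algorithm, and Convergence Guarantees}
For non-zero $p\ge0$, the vector $\clean(p)$ is obtained by normalizing $p$, zeroing all coordinates below $\tau$, and normalizing again. We measure progress by
\[
V(p)=\Psi(p)+2\tau|\supp(p)|,
\]
where $|\supp(p)|$ is the number of priced chores. Cleaning never increases $V$. Indeed, zeroing $s$ coordinates does not increase any $h_i$, and it increases $-\log|p|$ by at most $-\log(1-s\tau)\le2s\tau$.

Call an unpriced chore $j$ \emph{trivial} if $d_{ij}\le\eps u_i/m$ for some agent $i$. From approximate values of the $u_i$, we can fix a set $N$ that contains all non-trivial chores and in which every unpriced chore has $u_i/d_{ij}\le2m/\eps$ for all $i$. Priced chores have $u_i/d_{ij}\le B_i/p_j$ by \eqref{eq:sandwich}. Hence
\begin{equation}\label{eq:cond}
u_i/d_{ij}\le1/\tau\qquad\text{for all } i \text{ and all } j\in N .
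\end{equation}

Algorithm~\ref{alg:main} uses two tests. Each maximizes a gap approximately, and either finds a direction meeting the stated threshold or certifies that the maximum exceeds the threshold by at most $\eps$.

\begin{algorithm}[h]
\caption{Multi-Scale Price Descent}\label{alg:main}
\begin{algorithmic}[1]
\State Set $p\gets e_j$, where $j$ minimizes $\Psi(e_j)=-\sum_iB_i\log d_{ij}$ to within $\log2$
\While{\textbf{true}}
\If{Test 1 finds $q\le0$ supported on $\supp(p)$, with $|q|\le1$ and $\Gamma_\eps(q)\ge\eps$}
\State $p\gets\clean(p(\eps\tau/2))$
\ElsIf{Test 2 finds $q$ supported on $N$, with $|q|\le1$ and $\Gamma_{5\eps}(q)\ge5\eps$}
\State $p\gets$ the vector with the least $V$ among $\clean(p(t))$, $t\in\mathcal T$
\Else
\State Find $x_i\in Z_i(5\eps)$ with $|X_j-1|\le7\eps$ for all $j\in N$\label{line:primal}
\State Reassign each chore outside $N$, as one whole unit, to an agent for whom it is trivial
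\State \Return $p$ and the allocation $x_{ij}/X_j$
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} By the minimax theorem, the maxima in the two tests equal
\[
\min_{x\in\prod_iZ_i(\eps)}\ \max_{j\in\supp(p)}(X_j-1)^+
\qquad\text{and}\qquad
\min_{x\in\prod_iZ_i(5\eps)}\ \max_{j\in N}|X_j-1| .
\]
So if Test 1 finds no direction, the hypothesis of Lemma~\ref{lem:scales} holds. If Test 2 also finds none, line~\ref{line:primal} is feasible with slack $\eps$. The reassigned chores are unpriced and add at most $\eps u_i$ to the disutility of agent $i$. Claim~\ref{cl:rescale} now gives an $O(\eps)$-CE.

\emph{Number of iterations.} A step after Test 1 does not enlarge the support, so it lowers $V$ by at least $\eps^2\tau/4$ by Lemma~\ref{lem:down}. A step after Test 2 lowers $V$ by at least $\eps^2/Q-2m\tau\ge\eps^2\tau/4$ by Lemma~\ref{lem:scales}. We compare values of $V$, and round the new prices to clean rational vectors with the same support, accurately enough to retain a gain of $\eps^2\tau/5$. Since non-zero prices are at least $\tau$, this takes $O(\log(m/\tau))$ bits per price.

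Any $p$ with $|p|=1$ has a coordinate $p_j\ge1/m$. Then $h_i(p)\ge h_i(e_j)/m$ for all $i$, so $\Psi(p)\ge\Psi(e_j)-\log m$. Hence $V$ can decrease by at most $\log(2m)+2\tau$ in total, and there are $O(mQ\log(2m)/\eps^4)$ iterations.

\emph{Implementing an iteration.} Use the coordinates $y_j=d_{ij}x_j/u_i$ for agent $i$. Then $Z_i(\alpha)$ is the subset of $[0,1]^m$ defined by
\[
D_i\big((y_j/d_{ij})_j\big)\le1,\qquad \sum_j\frac{p_j}{d_{ij}h_i(p)}\,y_j\ge1-\alpha .
\]
The first function is 1-Lipschitz in $\ell_1$, and the coefficients of the second lie in $[0,1]$. We can compute $y^*$ that satisfies the first constraint and gives the second sum a value of at least $1-\eps/4$. For $\alpha\ge\eps$, the ball of radius $\eps/(16m)$ around $(1-\eps/4)y^*+\frac{\eps}{8m}\mathbf 1$ then lies in $Z_i(\alpha)$. By \eqref{eq:cond}, each $X_j$ with $j\in N$ is a linear function of these coordinates with coefficients at most $1/\tau$.

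So Fact~\ref{fact:gls} applies, with $R/r=\poly(n,m,1/\tau)$, to evaluating $\Gamma_\alpha$, to maximizing it in both tests, and to line~\ref{line:primal}. An iteration takes $\poly(n,m,\log(1/\tau))=\poly(n,m,1/\eps)$ queries. The magnitudes of the $B_i$ and $d_{ij}$ enter only through the arithmetic.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
We first construct a hard function and then a market whose approximate equilibria are approximately stationary for it. Fix an integer $k\ge2$, and put
\[
a=60(k+1),\qquad\rho=12a,\qquad w_0=\eta^4,\qquad w_t=w_0\rho^{-t},
\]
where $\eta>0$ is a sufficiently small constant depending only on $k$. The number of levels $T$ is arbitrary. In this section, $O(\cdot)$ hides constants that depend on $k$ but not on $T$ or $\eta$.

\subsection{A Function that Counts}
For $t\in[T]$, a \emph{group} of level $t$ is a word $\pi\in[k]^{t-1}$. Its \emph{nodes} are the words $\pi0,\pi1,\dots,\pi k$, also of level $t$. For $t<T$ and $l\ge1$, the node $\pi l$ is thus also the name of a group of level $t+1$. The number $N$ of nodes satisfies $k^T\le N\le3k^T$.

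Let $M=\lceil CT\log k\rceil$ for a large absolute constant $C$. Give each node $u$ an independent uniform vector $v_u\in\{\pm1\}^M$. By Hoeffding's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:code}
|\ip{v_u,v_{u'}}|\le M/20\qquad\text{for all } u\ne u'.
\end{equation}
The hard instances are those satisfying \eqref{eq:code}.

The variable $z$ consists of \emph{blocks} $z_{t,l}\in[-1.05,1.05]^M$, for $t\in[T]$ and $0\le l\le k$. A node $u$ of level $t$ ending in $l$ belongs to block $(t,l)$, and we put $y_u=\ip{z_{t,l},v_u}/M$. Two nodes of one block satisfy $y_u+y_{u'}\le1.05\,|v_u+v_{u'}|/M<1.2$. So \emph{at most one node in each block has $y_u\ge0.6$.}

Fix smooth non-decreasing functions $R,S,A:\R\to[0,1]$ with slopes at most $20$, such that
\begin{itemize}
\item $R=0$ up to $0.6$, and $R'\ge1$ on $[0.65,0.9]$;
\item $S=0$ up to $0.65$, and $S=1$ from $0.75$ on;
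\item $A=0$ up to $0.8$, and $A=1$ from $0.9$ on.
\end{itemize}
Let $R_u(y)=(y+2)/4$ if $u$ ends in $0$ or has level $T$, and $R_u=R$ otherwise. Define
\begin{align*}
Y_{\pi,l}&=\prod_{0\le i<l}A(y_{\pi i}), &
E_\emptyset&=1,\qquad E_{\pi l}=Y_{\pi,l}\,(1-S(y_{\pi l}))\quad(l\ge1),\\
H_\pi&=\sum_{l=0}^kY_{\pi,l}R_{\pi l}(y_{\pi l})+Y_{\pi,k+1}\frac{y_\pi+2}4, &
f_t&=\sum_{\pi\in[k]^{t-1}}E_\pi H_\pi,\qquad F=\sum_{t=1}^Tw_tf_t .
\end{align*}
The last term of $H_\pi$ is omitted for $\pi=\emptyset$. Informally, $E_\pi$ switches group $\pi$ on. Its nodes then advance in order, and when all have advanced they pull the node $\pi$ forward.

The function $f_t$ involves only the blocks of levels $t-1$ and $t$. At most one group of each level has $E_\pi\ne0$. Indeed, $E_{\gamma l}\ne0$ requires $y_{\gamma0}>0.8$, which determines $\gamma$, and then $l$ must be the first index with $y_{\gamma l}\le0.8$. Hence $0\le f_t\le k+2$. Near any point, only the $k$ terms belonging to a single $\gamma$ can be non-zero, and each is a fixed smooth function of $O(1)$ of the $y_u$. Therefore
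\begin{equation}\label{eq:smooth}
|\partial_jf_t|=O(1/M),\qquad|\partial_j\partial_{j'}f_t|=O(1/M^2)\qquad\text{for all coordinates } j,j'.
\end{equation}

Say that block $(t,l)$ is \emph{pushed towards} $v\in\{\pm1\}^M$ at $z$ if $v_j\,\partial_jF(z)\ge w_t/(4\rho M)$ for each of its coordinates $j$. Call $z$ \emph{settled} if every block that is pushed towards some $v$ has $\ip{z_{t,l},v}\ge0.9M$.

\begin{lemma}\label{lem:settled}
If $z$ is settled and $\pi$ is a group with $E_\pi=1$, then $y_{\pi l}\ge0.9$ for $l=0,\dots,k$. In particular, the last node $u^*$ of the group $\emptyset$ has $y_{u^*}\ge0.9$.
\end{lemma}
\begin{proof}
We use downward induction on the level $t$ of $\pi$, and within it induction on $l$. As a function of the level-$t$ blocks, $f_t=H_\pi$. The only other term of $F$ that involves these blocks is $w_{t+1}f_{t+1}$, if $t<T$.

Let $l=0$. The derivative of $H_\pi$ in $y_{\pi0}$ is at least $1/4$. Locally, $f_{t+1}$ depends on block $(t,0)$ only through one factor $A(y_{\gamma0})$, which multiplies a number in $[0,k+2]$. Since $1/4-20(k+2)/\rho\ge1/8$, the block is pushed towards $v_{\pi0}$. So $y_{\pi0}\ge0.9$.

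Let $l\ge1$, and suppose that $y:=y_{\pi l}<0.9$. By induction $Y_{\pi,l}=1$, and $A(y_{\gamma0})=0$ for all other groups $\gamma$ of level $t$. So $F$ depends on block $(t,l)$ only through $y$. The products $Y_{\pi,l'}$ with $l'>l$ contribute non-negative terms to $\partial F/\partial y$. If $t=T$, it follows that $\partial F/\partial y\ge w_t/4$. If $t<T$, then
\[
\frac{\partial F}{\partial y}\ge w_tR'(y)+w_{t+1}\Big(-(k+2)S'(y)+\tfrac14(1-S(y))\,Y_{\pi l,k+1}\Big).
\]
For $y\ge0.65$ this is at least $w_t/2$. For $y<0.65$ we have $E_{\pi l}=1$, so the induction on levels gives $Y_{\pi l,k+1}=1$, and the derivative is at least $w_{t+1}/4$. In every case the block is pushed towards $v_{\pi l}$, a contradiction.
\end{proof}

Order the nodes as $u_1,\dots,u_N=u^*$ by $\seq(\emptyset)$, where
\[
\seq(\pi)=\pi0,\ \seq(\pi1),\ \pi1,\ \dots,\ \seq(\pi k),\ \pi k ,
\]
and the inner lists are empty when $\pi$ has level $T$.

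\begin{claim}\label{cl:hide}
If $y_{u_r}<0.6$ for all $r\ge s$ at a point $z$, then replacing $v_{u_r}$ by $0$ for all $r>s$ changes no $f_t$ near $z$.
\end{claim}
\begin{proof}
Each $y_u$ occurs in $R$, $S$ and $A$, which vanish below $0.6$, and in one linear factor $(y_u+2)/4$. For $u\ne u_1$, that factor is multiplied by $A(y_{u'})$, where $u'$ immediately precedes $u$. This comes from $E_\pi$ if $u=\pi0$, from $Y_{\pi,l}$ if $u=\pi l$ has level $T$ and $l\ge1$, and from $Y_{u,k+1}$ otherwise.
\end{proof}

\subsection{The Market}
There is a chore $0$, and a chore for every coordinate of $z$. Let $J_t$ be the set of chores of level $t$, with $J_0=J_{T+1}=\emptyset$. For $j\in J_t$, put $c_j=w_t/M$.

Define $\theta$ on $[0,2]$ by $\theta(0)=0$ and
\[
\theta'(\xi)=\frac1{1-2\xi}\quad(\xi\le3/8),\qquad\theta'(\xi)=4+32(\xi-3/8)\quad(\xi\ge3/8).
\]
Then $1\le\theta'\le56$, and $\theta''$ is Lipschitz with values in $[2,32]$. Fix a smooth map $\chi:[0,2]\to[-1.05,1.05]$ with $\chi(\xi)=16\xi-5$ whenever $|16\xi-5|\le1.04$, and apply it to vectors coordinatewise. For $t\in[T+1]$, let $O_t=J_{t-1}\cup J_t$ and, with $f_{T+1}=0$,
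\[
\varphi_t(\xi)=\sum_{j\in O_t}c_j\theta(\xi_j)+\eta w_tf_t(\chi(\xi)),\qquad\xi\in[0,2]^{O_t}.
\]
By \eqref{eq:smooth}, each row of the Hessian of $f_t\circ\chi$ has absolute sum $O(1/M)$. So for small $\eta$,
\begin{equation}\label{eq:phi}
0\le\varphi_t=O(w_t),\qquad0\le\partial_j\varphi_t\le57c_j,\qquad\nabla^2\varphi_t\succeq\operatorname{diag}(c_j).
\end{equation}

There are three kinds of agents. Below, $x_{\rm rest}$ denotes the coordinates not otherwise mentioned in the formula.
\begin{itemize}
\item A \emph{specialist} for each chore $j\ne0$, with income $c_j$ and disutility $x_0+2c_jx_j+w_0\|x_{\rm rest}\|_\infty$.
\item A \emph{main agent} for each $t\in[T+1]$, with income $\mu_t=w_t/\eta^2$ and disutility
\[
\alpha\big(\mu_t+\varphi_t(x_{O_t}/\alpha)\big)+aw_t\|x_{>t}\|_\infty+w_0\|x_{<t-1}\|_\infty,\qquad
\alpha=\max\Big\{\frac{x_0}{\mu_t},\frac{\|x_{O_t}\|_\infty}2\Big\}.
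\]
Here $x_{>t}$ and $x_{<t-1}$ are the chores of the indicated levels in $[T]$. The first term is $0$ if $\alpha=0$.
\item One \emph{large agent}, with the remaining income $1-O(\eta^2)$ and disutility $x_0+w_0\|x_{\rm rest}\|_\infty$.
\end{itemize}
The perspective $\alpha(\mu_t+\varphi_t(x/\alpha))$ is jointly convex in $(x,\alpha)$ and non-decreasing in $x$. It increases in $\alpha$, because $\mu_t+\varphi_t-\ip{\xi,\nabla\varphi_t}\ge\mu_t-O(w_t)>0$. The main agent's formula minimizes it over a convex set of pairs $(x,\alpha)$ with $x$ fixed. Hence all disutilities are convex, non-decreasing and 1-homogeneous. They also satisfy $D_i(x)\ge x_0$.

For $P\ge0$, let $\sigma(P)$ minimize $\theta(\xi)-P\xi$ over $[0,2]$. Thus $\sigma(P)=(1-1/P)/2$ on $[1,4]$, $\sigma(P)=3/8+(P-4)/32$ on $[4,56]$, and $\sigma$ is constant on either side. Prices $p$ with $p_0>0$ determine a point $z(p)$ by
\[
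P_j=\frac{p_j}{c_jp_0},\qquad z_j(p)=\chi(\sigma(P_j)).
\]

\begin{lemma}\label{lem:market}
If $\eps\le\eta^6/T$, then every $\eps$-CE $(x,p)$ has $p_0>0$, and $z(p)$ is settled.
\end{lemma}
\begin{proof}
Write $e_i=\ip{p,x_i}$ and $h_i=h_i(p)$. Let $\Pi_t$ be the total price of the chores of levels at least $t$.

\paragraph{Step 1: chore $0$ fixes the unit of money.}
Scale $p$ so that $(1-\eps)B_i\le e_i\le B_i$ for all $i$. Every agent can do one unit of each chore other than $0$ with total disutility $O(\eta^2)$, so $\Pi_1\le O(\eta^2)h_i$. By \eqref{eq:opt},
\[
(1-\eps)\Pi_1\le\Pi_1\sum_ix_{i0}\le O(\eta^2)\sum_ih_iD_i(x_i)=O(\eta^2).
\]
As $\sum_jp_jX_j=\sum_ie_i$, we get $p_0=1+O(\eta^2)$. Rescale so that $p_0=1$. Now $e_i=(1+O(\eta^2))B_i$, and by \eqref{eq:opt} the \emph{waste} $h_iD_i(x_i)-e_i$ of each agent is $O(\eps B_i)$.

The large agent earns only $O(\eta^2)$ from chores other than $0$. Her disutility is therefore at least $0.9$, so her $h_i$ is at most $2$. Since it is also at least $\Pi_1/w_0$, we have $\Pi_1\le2w_0$.

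\paragraph{Step 2: $\Pi_t\le3aw_t$ for all $t\in[T]$.}
Consider the main agents in the order $t=1,\dots,T+1$, assuming the bound for all indices below $t$. Drop the subscripts from $h$, $\mu$, $\varphi$ and the agent's bundle $x$. Let $\xi=x_{O_t}/\alpha$, or $\xi=0$ if $\alpha=0$, and put
\[
\psi(\xi')=h\,(\mu+\varphi(\xi'))-\mu-\ip{p,\xi'}.
\]
By the definition of $h$, we have $\psi\ge0$ on $[0,2]^{O_t}$. In particular $\psi(0)\ge0$ gives $h\ge1-O(\eta^2)$. The waste of the agent equals
\begin{equation}\label{eq:waste}
\alpha\psi(\xi)+(\alpha\mu-x_0)+\big(haw_t\|x_{>t}\|_\infty-\ip{p,x_{>t}}\big)+\big(hw_0\|x_{<t-1}\|_\infty-\ip{p,x_{<t-1}}\big).
\end{equation}
All four terms are non-negative, so each is $O(\eps\mu)$.

Chores of level below $t-1$ exist only if $t\ge3$. In that case $\Pi_1\le3aw_1=w_0/4$, and the last term of \eqref{eq:waste} shows that they pay the agent $O(\eps\mu)$. The chores of levels at least $t-1$ have total price $O(w_t)$, by induction or by Step 1. Hence $x_0=(1+O(\eta^2))\mu$. Since $x_0\le\alpha\mu\le D_i(x)\le e_i/((1-\eps)h)$, we conclude that
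\begin{equation}\label{eq:halpha}
h=1+O(\eta^2),\qquad\alpha=1+O(\eta^2),\qquad\psi(\xi)=O(\eps\mu)=O(\eta^4w_t).
\end{equation}
Condition (3) gives $\xi\le1.1$ coordinatewise, so we can raise every coordinate in $J_t$ by $1/2$. By \eqref{eq:phi} and $\psi\ge0$,
\[
\sum_{j\in J_t}p_j\le57h(k+1)w_t+2\psi(\xi)\le aw_t .
\]
Also $\Pi_{t+1}\le haw_t\le2aw_t$ by the definition of $h$. This completes the induction.

\paragraph{Step 3: who does chore $j\in J_s$.}
We now know that $\Pi_{t+1}\le aw_t/4$ and $\Pi_1\le w_0/4$. By \eqref{eq:waste}, main agent $t$ does at most $O(\eps/\eta^2)$ of any chore outside $O_t\cup\{0\}$. In the same way, a specialist or the large agent has $\|x_{\rm rest}\|_\infty=O(\eps B_i/w_0)$. So all agents other than the specialist of $j$ and the main agents $s,s+1$ together do $O(\eps T/\eta^2+\eps/\eta^4)=O(\eta^2)$ of chore $j$.

Let $s_j$ be the amount done by the specialist. She has $h=\max\{1,P_j/2\}$, and her waste is
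\[
(h-1)x_0+c_j(2h-P_j)s_j+\big(hw_0\|x_{\rm rest}\|_\infty-\ip{p,x_{\rm rest}}\big)=O(\eps c_j).
\]
She earns $(1+O(\eta^2))c_j$ in total, of which $c_jP_js_j$ comes from chore $j$. It follows that
\begin{equation}\label{eq:spec}
s_j\begin{cases}
=O(\eta^2)&\text{if }P_j\le2-\eta,\\
\le1/P_j+O(\eta^2)&\text{if }P_j>2-\eta,\\
=1/P_j+O(\eta^2)&\text{if }P_j\ge2+\eta .
\end{cases}
\end{equation}

For main agent $t$, let $\xi^*$ minimize $\psi$. Strong convexity and \eqref{eq:halpha} give $\sum_j(\xi_j-\xi_j^*)^2=O(\eta^4M)$. So she does $\xi^*_j+O(\eta^2)$ of each $j\in O_t$, with at most $M/1000$ exceptions. Call $j\in J_s$ \emph{regular} if it is an exception for neither main agent $s$ nor $s+1$. The optimality conditions for $\xi^*$ read
\[
\xi_j^*=\sigma\big(P_j/h-\eta g_j(\xi^*)\big),\qquad g_j:=\frac{w_t}{c_j}\,\partial_j(f_t\circ\chi).
\]
By \eqref{eq:smooth}, $g_j$ is $O(1)$ in size and $O(1)$-Lipschitz in $\ell_\infty$. With $\bar\xi_j=\sigma(P_j)$, we get $\|\xi^*-\bar\xi\|_\infty=O(\eta)$, and so $g_j(\xi^*)=g_j(\bar\xi)+O(\eta)$. When $3/2\le P_j\le5$, expanding $\sigma$ gives
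\begin{equation}\label{eq:expand}
\xi_j^*=\sigma(P_j)-\eta\sigma'(P_j)g_j(\bar\xi)+O(\eta^2).
\end{equation}

\paragraph{Step 4: market clearing.}
For regular $j$, condition (3) gives $s_j+2\sigma(P_j)=1+O(\eta)$. By \eqref{eq:spec} this rules out $P_j\le2-\eta$. The function $1/P+2\sigma(P)-1$ vanishes on $[1,4]$, equals $(P-4)^2/(16P)$ on $[4,56]$, and exceeds $3$ afterwards. Hence $2-\eta<P_j\le4+O(\sqrt\eta)$. In this range $z_j=16\sigma(P_j)-5$ and $\sigma'(P_j)\ge1/32$. Adding \eqref{eq:expand} for the two main agents, we obtain
\[
s_j+2\sigma(P_j)-1=16\,\eta\,\sigma'(P_j)\,\frac{\partial_jF(z)}{c_j}+O(\eta^2),\qquad z=z(p).
\]
The left side is at most $O(\eta^2)$ if $P_j\le4$, and at least $-O(\eta^2)$ if $P_j\ge2+\eta$. So for small $\eta$:
\begin{itemize}
\item $\partial_jF(z)\ge c_j/(4\rho)$ forces $P_j>4$, and then $z_j\ge1$;
\item $\partial_jF(z)\le-c_j/(4\rho)$ forces $P_j<2+\eta$, and then $z_j\le-0.99$.
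\end{itemize}
A block pushed towards $v$ therefore has $v_jz_j\ge0.99$ on all but $M/500$ of its coordinates. Its inner product with $v$ is at least $0.9M$.
\end{proof}

\subsection{Counting Queries}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only the main agents depend on the vectors $v_u$. If $\alpha>0$, the answer to a query at $x$ is determined by $f_t$ near the point $\chi(x_{O_t}/\alpha)$. If $\alpha=0$, it is determined by the values of $f_t$ at the points that arise in this way from unit vectors. So a query \emph{inspects} at most $m$ points, which are determined by the query alone. We set their unspecified coordinates to zero.

Fix a deterministic algorithm that makes $N-1$ queries, and regard its output as an $N$-th step that inspects $z(p)$. Draw the $v_u$ independently. Consider the simulated run in which query $s$ is answered with $v_{u_r}$ replaced by $0$ for all $r>s$. The points inspected at step $s$ of this run depend only on $v_{u_1},\dots,v_{u_{s-1}}$. By Hoeffding's inequality, such a point has $y_{u_r}\ge0.6$, for a given $r\ge s$, with probability at most $e^{-M/7}$. For large $C$, the probability that this ever happens is at most $mN^2e^{-M/7}\le0.01$.

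If it never happens, Claim~\ref{cl:hide} shows inductively that the simulated run is the true run. The output then has $y_{u^*}<0.6$ or $p_0=0$. By Lemmas~\ref{lem:settled} and~\ref{lem:market}, it is not an $(\eta^6/T)$-CE whenever \eqref{eq:code} holds. So the algorithm succeeds with probability below $1/2$, conditioned on \eqref{eq:code}. Averaging over the random bits extends this to randomized algorithms.

The market has $n,m=O(T^2)$ and $\kappa\le M\rho^{T+1}/\eta^4$, and it needs $N\ge k^T$ queries. Since $\rho=720(k+1)$, we can choose $k$ with $k\ge\rho^{1-\delta/2}$. Given $Q$, take the largest $T$ with $M\rho^{T+1}/\eta^4\le Q$. Then $T=\Theta(\log Q)$, and $k^T\ge Q^{1-\delta}$ for large $Q$.

Finally, all $d_{ij}$ lie between $b:=w_{T+1}/M$ and $2$. Take $\eps=\eta^6/(2T)$ and add $(\eps b/m)\sum_jx_j$ to every disutility. By \eqref{eq:sandwich}, this multiplies disutilities by at most $1+\eps$, so an $\eps$-CE of the new market is a $2\eps$-CE of the old one. The added term reveals nothing, and it places all marginal disutilities in $[1/\poly(Q),3]$.
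\end{proof}

\section{An FPTAS for Linear, CES and Substitutes Disutilities}\label{sec:subs}
For a CES disutility, $h_i$ is a weighted $\ell_s$ norm with $1\le s\le\infty$. For finite $s$, its logarithm is a concave function of $\sum_j(p_j/d_{ij})^s$, hence submodular. The case $s=\infty$ follows by taking limits. So Theorem~\ref{thm:subs} covers these disutilities.

Scale each $D_i$ so that $1\le d_{ij}\le\Lambda$, doubling $\Lambda$ if the $d_{ij}$ are known only approximately. Let $\Phi(p)=\sum_iB_i\log h_i(p)$ and $\tau=\eps^2/(400m^2\Lambda\kappa)$. By \eqref{eq:sandwich}, $-\log(m\Lambda)\le\Psi\le0$.

\subsection{A Monotone Parametrization of Prices and Demand}
Demand may be multi-valued and discontinuous in the prices. We therefore use as our variable the sum $c_j$ of the price of chore $j$ and the money earned from it. For $c\in[\tau,3]^m$ with $\big||c|-2\big|\le1/3$, define
\begin{equation}\label{eq:G}
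G(c)=\min_{p>0}\Big\{\Phi(p)+\sum_j\Big(p_j-c_j+c_j\log\frac{c_j}{2p_j}\Big)\Big\}.
\end{equation}

\begin{lemma}\label{lem:resolvent}
The minimizer $p=p(c)$ in \eqref{eq:G} is unique. Put $g_j(c)=\log(2p_j(c)/c_j)$.
\begin{enumerate}
\item[(a)] There are bundles with $D_i(x_i)=u_i$, $\ip{p,x_i}=B_i$ and $p_j(X_j+1)=c_j$ for all $i,j$. In particular $X_j=2e^{-g_j}-1$ and $|p|=|c|-1$.
\item[(b)] $p(c)$ is non-decreasing in $c$, and $\partial G/\partial c_j=-g_j(c)$.
\item[(c)] $G(c)\ge\Psi(p(c))-1-\frac12(|c|-2)^2$. Also $G(2r)\le\Psi(r)-1$ whenever $r\ge\tau\mathbf 1$ and $|r|=1$.
\item[(d)] $p(c)$ can be computed to relative error $\zeta$ with $\poly(n,m,\log(\Lambda/(\tau\zeta)))$ queries.
\end{enumerate}
\end{lemma}
\begin{proof}
In the variables $q_j=\log p_j$, we minimize $O_c(q)=\Phi(e^q)+\sum_je^{q_j}-\ip{c,q}$. Each $\log h_i(e^q)$ is a maximum of log-sum-exp functions, so $O_c$ is strictly convex. It is coercive, because $\Phi(e^q)\ge\max_jq_j-\log\Lambda$, $c>0$ and $|c|>1$. So the minimizer exists and is unique.

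(a) By concavity of the logarithm, $p$ also minimizes the convex function $\sum_iu_ih_i(p')+\sum_j(p'_j-c_j\log p'_j)$ of $p'$. Its optimality condition is $X_j+1=c_j/p_j$ for some $x_i\in u_i\partial h_i(p)$. These $x_i$ are the optimal bundles that earn $B_i$. Summing $p_j(X_j+1)=c_j$ gives $|p|=|c|-1$.

(b) This is Topkis's argument \cite{Top}. Let $c\le c'$, with minimizers $q$ and $q'$. Submodularity gives $O_c(q\wedge q')+O_{c'}(q\vee q')\le O_c(q)+O_{c'}(q')$. By uniqueness, $q\wedge q'=q$. The formula for the derivative is the envelope theorem.

(c) Put $P=|p|=|c|-1$. The log-sum inequality gives
\[
G(c)\ge\Phi(p)-1+(1+P)\log\frac{1+P}{2P}=\Psi(p)-1-W(P),\qquad W(P):=P\log P-(1+P)\log\frac{1+P}2 .
\]
Here $W(1)=W'(1)=0$, and $W''(P)=1/(P(1+P))\le1$ for $P\ge2/3$. So $W(P)\le(P-1)^2/2$. For the second bound, substitute $p=r$ in \eqref{eq:G}.

(d) We have $X_j\le\sum_iu_i\le2m\Lambda$, since $\max_jp_j\ge1/(2m)$. By (a), $\tau/(3m\Lambda)\le p_j\le2$. On the corresponding box, $O_c$ is $O(m)$-Lipschitz and strongly convex with modulus $\tau/(3m\Lambda)$. Apply Fact~\ref{fact:gls}.
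\end{proof}

\subsection{Algorithm, and Convergence Guarantees}
In Algorithm~\ref{alg:subs}, $\hat g_j$ is an estimate of the current $g_j(c)$ with error at most $\eps/8$.

\begin{algorithm}[h]
\caption{Monotone Adjustment with Restarts}\label{alg:subs}
\begin{algorithmic}[1]
\State $r\gets\mathbf 1/m$
\While{\textbf{true}}
\State $c\gets2r$, and run lines~\ref{line:up} and~\ref{line:down} in order, \emph{aborting} as soon as $\big||c|-2\big|\ge\eps/4$
\State As long as some $j$ has $\hat g_j>\eps$, set $c_j\gets(1+\eps/8)c_j$\label{line:up}
\State As long as some $j$ has $\hat g_j<-\eps$ and $c_j>2\tau$, set $c_j\gets c_j/(1+\eps/8)$\label{line:down}
\If{the round was not aborted} \Return $c$
\EndIf
\State $r\gets$ a rounded vector with $r\ge\tau\mathbf 1$ and $|r|=1$, within $\ell_1$ distance $3m\tau$ of $p(c)/|p(c)|$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rounds}
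Algorithm~\ref{alg:subs} stops after $O(\eps^{-2}\log(2m\Lambda))$ rounds, each with $O(m\eps^{-1}\log(1/\tau))$ updates. The returned $c$ has $g_j\le9\eps/8$ for all $j$, and $g_j\ge-9\eps/8$ whenever $c_j>2\tau$.
\end{lemma}
\begin{proof}
Each $c_j$ stays in $[\tau,3]$ and moves monotonically within each of lines~\ref{line:up} and~\ref{line:down}. This bounds the number of updates.

View an update as a continuous change of $c_j$. By Lemma~\ref{lem:resolvent}(b), $g_j\ge3\eps/4$ throughout an increase and $g_j\le-3\eps/4$ throughout a decrease. So every update lowers $G$ by at least $3\eps/4$ times the change in $c_j$. When a round is aborted, $s=\big||c|-2\big|$ lies in $[\eps/4,0.51\eps]$, and $G(c)\le G(2r)-3\eps s/4$. By Lemma~\ref{lem:resolvent}(c),
\[
\Psi(p(c))\le\Psi(r)-\frac{3\eps s}4+\frac{s^2}2\le\Psi(r)-\frac{\eps^2}9 .
\]
On the simplex, $h_i$ is 1-Lipschitz in $\ell_1$ and at least $1/(m\Lambda)$. So rounding increases $\Psi$ by at most $3m^2\Lambda\tau\le\eps^2/100$. Each aborted round therefore lowers $\Psi(r)$ by at least $\eps^2/10$, which bounds the number of rounds.

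In the last round, all $g_j\le9\eps/8$ after line~\ref{line:up}. Decreasing $c_j$ leaves $g_j$ negative, and by Lemma~\ref{lem:resolvent}(b) it increases no other $g_{j'}$. So these bounds survive line~\ref{line:down}. Its stopping rule gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subs}]
For the returned $c$, the bundles of Lemma~\ref{lem:resolvent}(a) have $X_j\ge1-3\eps$ for all $j$. They also have $X_j\le1+3\eps$ unless $p_jX_j\le2\tau$. These are the hypotheses of Claim~\ref{cl:rescale}, with room to spare.

To compute such bundles, take a rational approximation $\hat p$ of $p(c)$. Use Fact~\ref{fact:gls} to minimize, over $x\in[0,3m\Lambda]^{nm}$, the convex function
\[
\sum_i\big(h_i(\hat p)D_i(x_i)-\ip{\hat p,x_i}\big)+\sum_i\big|\ip{\hat p,x_i}-B_i\big|+\sum_j\big|\hat p_j(X_j+1)-c_j\big| .
\]
All its terms are non-negative, and its minimum is zero when $\hat p=p(c)$. So with polynomially many bits of precision we obtain $\hat x$ of value at most $\zeta:=\tau^2/(m\Lambda)$. Since $\hat p_j\ge\tau/(4m\Lambda)$, the hypotheses of Claim~\ref{cl:rescale} hold for $(\hat x,\hat p)$. We obtain an $O(\eps)$-CE $(x',\hat p)$ with exact clearing, and $x'\le2\hat x$.

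Now let the disutilities be linear, and put $\beta_i=h_i(\hat p)=\max_j\hat p_j/d_{ij}$. Then $\beta_id_{ij}\ge\hat p_j$ for all $i,j$. So every exactly clearing allocation has $\sum_i\beta_iD_i(x_i)\ge|\hat p|$, while
\[
\sum_i\beta_iD_i(x'_i)-|\hat p|=\sum_{i,j}x'_{ij}(\beta_id_{ij}-\hat p_j)\le2\zeta .
\]
Solve the linear program that minimizes
\[
\sum_i\beta_i\Big(D_i(x_i)+\eps\,|D_i(x_i)-D_i(x'_i)|\Big)
\]
over exactly clearing allocations, and let $x''$ be a solution. Comparison with $x'$ gives $\beta_i|D_i(x''_i)-D_i(x'_i)|\le2\zeta/\eps\le\eps B_i$. A dual solution gives weights $\beta'_i\in[(1-\eps)\beta_i,(1+\eps)\beta_i]$ for which $x''$ minimizes $\sum_i\beta'_iD_i(x_i)$ over the same allocations.

Set $p'_j=\min_i\beta'_id_{ij}$. Then $p'_j\le\beta'_id_{ij}$ for all $i,j$, with equality whenever $x''_{ij}>0$. So every bundle $x''_i$ is exactly optimal at prices $p'$. Agent $i$ earns $\beta'_iD_i(x''_i)=(1\pm O(\eps))B_i$, which gives condition (1).
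\end{proof}

\end{document}
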